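\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A Short Proof of Multiplicativity\\ for Depolarizing Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

When several noisy quantum channels act side by side, an entangled input may
give a purer output than any product input \cite{hw}, \cite{has}. It is
therefore worth understanding, in the plainest possible terms, why this does
not happen for the basic models of noise. An early result of this kind is the
theorem of Amosov, Holevo and Werner \cite{ahw}. For any product of
depolarizing channels, it determines the maximal output Hilbert--Schmidt norm
and the largest and smallest output eigenvalues, and shows that all three are
multiplicative.

In this note we obtain that theorem in full from one two-sided operator
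inequality, applied to the channel and to its square. The proof is in
Section~\ref{sec:dep} and relies on no earlier result. The last two sections
are independent of it and treat the two approximate results of \cite{ahw}. We
shorten the proof of the theorem on weak noise, and give a short proof of the
exact form, due to King \cite{king}, of the additivity of the capacity.

\section{Statement of the problem}

All Hilbert spaces have finite dimension at least two, and logarithms are
natural. A state is a positive operator $\rho$ with $\Tr\rho=1$; in
particular $0\le\rho\le I$. A channel is a map
$\Phi(X)=\sum_kA_kXA_k^*$ whose Kraus operators $A_k$ satisfy
$\sum_kA_k^*A_k=I$. Write $\|X\|_r=(\Tr|X|^r)^{1/r}$, with $\|X\|_\infty$ the
operator norm, and $H(\rho)=-\Tr\rho\log\rho$. As in \cite{ahw}, put
\[
\nu_r(\Phi)=\max_\rho\|\Phi(\rho)\|_r\quad(1\le r\le\infty),\qquad
\nu_H(\Phi)=\min_\rho H(\Phi(\rho)),
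\]
\[
\nu_{-\infty}(\Phi)=\min_\rho\|\Phi(\rho)^{-1}\|_\infty^{-1},
\]
where $\rho$ runs over all states. Thus $\nu_\infty$ and $\nu_{-\infty}$ are
the largest and the smallest eigenvalue that an output can have. Since norms
are convex and $H$ is concave, pure inputs suffice for $\nu_r$ and $\nu_H$.

Given channels $\Phi_1,\dots,\Phi_n$ and
$\Phi=\Phi_1\otimes\dots\otimes\Phi_n$, the problem is to decide whether
\[
\nu_r(\Phi)=\prod_{i=1}^n\nu_r(\Phi_i),\qquad
\nu_H(\Phi)=\sum_{i=1}^n\nu_H(\Phi_i).
\]

\section{Depolarizing channels}\label{sec:dep}

Let $\Phi=\Phi_1\otimes\dots\otimes\Phi_n$, where $\Phi_i$ is the
{\it depolarizing} channel in dimension $d_i$ with parameter $0<p_i<1$:
\[
\Phi_i(X)=q_iX+b_i(\Tr X)I,\qquad q_i=1-p_i,\quad b_i=\frac{1-q_i}{d_i}.
\]

In \cite{ahw} the three parts of the following theorem have three separate
proofs. Part $(i)$ is an estimate of a double sum of products of conditional
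expectations. Part $(ii)$ is a termwise bound, which we keep. Part $(iii)$
combines a Neumann series with an estimate on projections of corank one.
Later proofs of $(i)$, which also give more general results, use a
multilinear trace inequality \cite{ah}, a decomposition into phase-damping
channels with the Lieb--Thirring inequality \cite{king}, or a Schwarz
inequality for block matrices \cite{kr}. The shortest earlier proof of $(i)$
that we know is that of Harrow and Montanaro \cite{hm}, who expand in an
operator basis to express the output purity through the purities of all the
marginals. Our point is that none of this work is needed: $(i)$ follows from
$(ii)$ for the channel $\Phi\circ\Phi$, and $(iii)$ follows from a single
term of the sum that gives $(ii)$.

\medskip
{\bf Theorem.}
\begin{align*}
(i)\quad&\nu_2(\Phi)=\prod_{i=1}^n\nu_2(\Phi_i)
 =\prod_{i=1}^n\Big(\frac{d_i-1}{d_i}(1-p_i)^2+\frac1{d_i}\Big)^{1/2},\\
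(ii)\quad&\nu_\infty(\Phi)=\prod_{i=1}^n\nu_\infty(\Phi_i)
 =\prod_{i=1}^n\Big(1-p_i+\frac{p_i}{d_i}\Big),\\
(iii)\quad&\nu_{-\infty}(\Phi)=\prod_{i=1}^n\nu_{-\infty}(\Phi_i)
 =\prod_{i=1}^n\frac{p_i}{d_i}.
\end{align*}

{\it Proof.} Let $\rho$ be a state. Multiplying out the tensor product gives
\[
\Phi(\rho)=\sum_{L\subseteq\{1,\dots,n\}}
\Big(\prod_{i\in L}b_i\prod_{i\notin L}q_i\Big)\,I_L\otimes\Tr_L\rho ,
\]
where $I_L$ and $\Tr_L$ are the identity and the partial trace on the factors
in $L$. Since $\Tr_L\rho$ is a state, $I_L\otimes\Tr_L\rho$ lies between $0$
and $I$, and it equals $I$ for $L=\{1,\dots,n\}$. Hence
\begin{equation}\label{sandwich}
\Big(\prod_ib_i\Big)I\;\le\;\Phi(\rho)\;\le\;\Big(\prod_i(q_i+b_i)\Big)I .
\end{equation}

The map $\Phi_i$ fixes $I$ and acts as $q_i$ on the traceless operators, which
form the orthogonal complement of $I$ for the inner product $\Tr X^*Y$. So
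$\Phi$ is self-adjoint, and $\Phi\circ\Phi$ is the product of depolarizing
channels with $q_i^2$ in place of $q_i$. By (\ref{sandwich}) for
$\Phi\circ\Phi$,
\begin{equation}\label{square}
\Tr\big[\Phi(\rho)^2\big]=\Tr\big[\rho\,(\Phi\circ\Phi)(\rho)\big]
\le\prod_i\Big(q_i^2+\frac{1-q_i^2}{d_i}\Big).
\end{equation}

On a pure input, $\Phi_i$ has output eigenvalues $q_i+b_i,\,b_i,\dots,b_i$,
whose squares sum to $q_i^2+(1-q_i^2)/d_i$. Thus a pure product input attains
both eigenvalue bounds in (\ref{sandwich}) and the bound (\ref{square}). This
gives the three values for $\Phi$, and the case $n=1$ identifies their
factors. $\Box$

\medskip
The identity in (\ref{square}) is standard. It underlies the relation
$\|T_t\|_{1\to2}^2=\|T_{2t}\|_{1\to\infty}$ for symmetric heat semigroups
\cite{dav}. For channels, composition with the adjoint is used in \cite{kr},
and Faraji and Baghali Khanian \cite{fk} use its depolarizing form, together
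with swap operators, for a constrained variant of $\nu_2$. Here it serves
only to reduce $(i)$ to $(ii)$.

\section{Weak noise}

In this section $\Psi_1,\dots,\Psi_n$ are arbitrary fixed channels,
\[
\Phi_i=(1-\epsilon)\Id+\epsilon\Psi_i,\qquad
\Phi=\Phi_1\otimes\dots\otimes\Phi_n ,
\]
and $\gamma_i=1-\max_P\Tr P\Psi_i(P)$, the maximum being over pure states.
The next statement is the weak noise theorem of \cite{ahw} with its error
terms written out. The convexity step comes from there, and the sum over $k$
in (\ref{g}) is Schumacher's entanglement fidelity \cite{sch}. Expanding the
spectrum for a fixed input, and optimizing only at the end, removes the need
for a separate lemma on tensoring with an ideal channel.

\medskip
{\bf Theorem.} Let $\gamma=\sum_i\gamma_i$ and $1<r\le\infty$. As
$\epsilon\downarrow0$,
\[
\nu_r(\Phi)=1-\gamma\epsilon+o(\epsilon),\qquad
\nu_H(\Phi)=\gamma\,\epsilon\log(1/\epsilon)+O(\epsilon).
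\]
Consequently $\nu_r(\Phi)=\prod_i\nu_r(\Phi_i)+o(\epsilon)$ for
$1\le r\le\infty$, and $\nu_H(\Phi)=\sum_i\nu_H(\Phi_i)+O(\epsilon)$.

\medskip
{\it Proof.} Let $P$ be a pure state with marginals $\rho_i$, and let
$A_{ik}$ be Kraus operators of $\Psi_i$. All error terms below are uniform in
$P$. Expanding $\Phi$ to first order gives
$f:=\Tr P\Phi(P)=1-\epsilon g(P)+O(\epsilon^2)$, where
\begin{equation}\label{g}
g(P)=\sum_i\Big(1-\sum_k|\Tr\rho_iA_{ik}|^2\Big).
\end{equation}
The $i$-th summand is concave in $\rho_i$ and equals
$1-\Tr\rho_i\Psi_i(\rho_i)$ for pure $\rho_i$, so its minimum is $\gamma_i$.
A product state attains all these minima at once, whence $\min_Pg(P)=\gamma$.

Write $\Phi(P)=P+\epsilon D$ with $D=O(1)$. Its largest eigenvalue $\lambda$
satisfies
\[
f^2\le\lambda^2\le\Tr\big[\Phi(P)^2\big]
=1+2\epsilon\Tr PD+O(\epsilon^2)=f^2+O(\epsilon^2).
\]
So $\lambda=1-\epsilon g(P)+O(\epsilon^2)$, and the other eigenvalues are
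$\epsilon u_j$ with $u_j\ge0$ and $\sum_ju_j=g(P)+O(\epsilon)$. Since $u_j$
and $u_j\log u_j$ are bounded, we get, for $1<r\le\infty$,
\[
\|\Phi(P)\|_r=1-\epsilon g(P)+o(\epsilon),\qquad
H(\Phi(P))=g(P)\,\epsilon\log(1/\epsilon)+O(\epsilon).
\]
Optimizing over $P$ proves the first assertion. The second follows by
comparison with the case $n=1$, and from $\nu_1=1$. $\Box$

\section{Tensoring with an arbitrary channel}

The one-step classical capacity is
\[
C(\Phi)=\max\Big[H\Big(\sum_x\pi_x\Phi(\rho_x)\Big)
-\sum_x\pi_xH(\Phi(\rho_x))\Big],
\]
the maximum being over finite ensembles of states $\rho_x$ with probabilities
$\pi_x$. Its additivity for depolarizing channels was checked in \cite{ahw} to
leading order, for weak and for strong depolarization. King \cite{king} proved
it exactly, together with multiplicativity of every $\nu_r$, $r\ge1$, with an
arbitrary second factor. He writes the depolarizing channel as a mixture of
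$2d^2(d+1)$ unitary conjugates of phase-damping channels, and treats these by
the Lieb--Thirring inequality. Song, Wang, Tomamichel and Fang \cite{swtf}
replace that inequality by Sylvester's identity and the concavity of
$\log\det$, and recover the range $1<r\le2$ for tensor powers, but they still
use King's decomposition. We show that their two tools apply to the
depolarizing channel directly, so that the decomposition can be dropped. This
argument does not cover King's result for $2<r<\infty$.

Let $\Delta(X)=qX+b(\Tr X)I$ be a depolarizing channel in dimension $d$, with
$0<q<1$, $b=(1-q)/d$ and $a=q+b$. Let $\Psi$ be any channel. For a unit vector
with Schmidt decomposition $\psi=\sum_j\sqrt{s_j}\,e_j\otimes f_j$, put
$P_j=|f_j\rangle\langle f_j|$ and define the states
\[
\omega=(\Delta\otimes\Psi)(|\psi\rangle\langle\psi|),\qquad
\sigma=\sum_js_jP_j,\qquad\sigma_j=\frac{qP_j+b\sigma}{a}.
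\]

{\bf Lemma.} For every $t\ge0$,
\[
\det(I+t\omega)\ge\det\big(I+tb\Psi(\sigma)\big)^{d-1}
\prod_j\det\big(I+ta\Psi(\sigma_j)\big)^{s_j}.
\]

{\it Proof.} Let $A_k$ be Kraus operators of $\Psi$. Let $R_j$ be the matrix
with columns $A_kf_j$, and $V=\sum_j\sqrt{s_j}\,e_j\otimes R_j$ the matrix
with columns $(I\otimes A_k)\psi$. With $B=I+tb\Psi(\sigma)$ we have
\[
I+t\omega=I\otimes B+tqVV^*,\qquad B+tqR_jR_j^*=I+ta\Psi(\sigma_j).
\]
Apply Sylvester's identity $\det(M+WW^*)=\det M\,\det(I+W^*M^{-1}W)$, valid
for $M>0$, then the concavity of $\log\det$ on positive definite matrices,
then the identity again:
\begin{align*}
\det(I+t\omega)
&=(\det B)^d\det\Big(I+tq\sum_js_jR_j^*B^{-1}R_j\Big)\\
&\ge(\det B)^d\prod_j\det\big(I+tqR_j^*B^{-1}R_j\big)^{s_j}\\
&=(\det B)^{d-1}\prod_j\det\big(B+tqR_jR_j^*\big)^{s_j}.\qquad\Box
\end{align*}

{\bf Proposition.} For every channel $\Psi$ and $1\le r\le2$,
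\[
\nu_r(\Delta\otimes\Psi)=\nu_r(\Delta)\nu_r(\Psi),\qquad
\nu_H(\Delta\otimes\Psi)=\nu_H(\Delta)+\nu_H(\Psi).
\]
For the channels of Section~\ref{sec:dep}, $C(\Phi)=\sum_iC(\Phi_i)$.

\medskip
{\it Proof.} For $1<r<2$ and $x\ge0$, the integral
\[
\int_0^\infty\big[tx-\log(1+tx)\big]\,t^{-r-1}\,dt
\]
converges, and by scaling it equals $c_rx^r$ with $c_r>0$. Take logarithms in
the Lemma, subtract both sides from $t=t\,[(d-1)b+a]$, and integrate against
$t^{-r-1}dt$. This gives
\begin{equation}\label{power}
\Tr\omega^r\le(d-1)b^r\Tr\big[\Psi(\sigma)^r\big]
+a^r\sum_js_j\Tr\big[\Psi(\sigma_j)^r\big],
\end{equation}
which extends to $1\le r\le2$ by continuity. Since
$\nu_r(\Delta)^r=a^r+(d-1)b^r$, it follows that
$\|\omega\|_r\le\nu_r(\Delta)\nu_r(\Psi)$. Both sides of (\ref{power}) equal
$1$ at $r=1$, and comparing their right derivatives there gives
\[
H(\omega)\ge\nu_H(\Delta)+(d-1)b\,H(\Psi(\sigma))
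+a\sum_js_jH(\Psi(\sigma_j))\ge\nu_H(\Delta)+\nu_H(\Psi).
\]
As $\psi$ was arbitrary and products of optimal inputs attain these bounds,
the first assertion follows.

For the channels of Section~\ref{sec:dep}, induction now gives
$\nu_H(\Phi)=\sum_i\nu_H(\Phi_i)$. Hence
$C(\Phi)\le\sum_i\big(\log d_i-\nu_H(\Phi_i)\big)$, and the uniform ensemble
on an orthonormal product basis attains this bound. By the case $n=1$, the
$i$-th summand is $C(\Phi_i)$. $\Box$

\end{document}
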